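\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ty}{\tilde y}
\newcommand{\tx}{\tilde x}
\newcommand{\ttt}{\tilde t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local Phase Tracking and Nonlinear Stability of Steep Curved Fronts in Reaction-Diffusion Systems}
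\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Spectrally stable V-shaped, pyramidal and conical travelling fronts on $\R^d$, with $d\ge2$, are nonlinearly stable against all small bounded perturbations. We prove this for reaction-diffusion systems with arbitrary positive diffusion coefficients, without a comparison principle and without any restriction on the opening angle. Perturbations that vanish far from the ridge of the front, however slowly, decay uniformly in space. The proof tracks a local phase along the faces of the front and shows that this phase obeys a maximum principle up to summable errors. We verify all hypotheses for pyramidal fronts of any prescribed slope in a weakly coupled FitzHugh--Nagumo system.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns curved travelling fronts of the reaction-diffusion system
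\begin{equation}\label{eq:rd}
\partial_tu=D\Delta u+f(u),\qquad u(x,t)\in\R^n,\qquad x=(y,z)\in\R^{d-1}\times\R,
\end{equation}
where $d\ge2$ and $D$ is a positive diagonal matrix. Suppose that \eqref{eq:rd} has a stable planar wave $\phi(z-ct)$ with $c>0$, and pick a slope $m>0$. For each $p\in\R^{d-1}$ with $|p|=m$, the tilted wave
\begin{equation}\label{eq:tilt}
\phi_m(z-p\cdot y-c_*t),\qquad \phi_m(\zeta)=\phi\big(\zeta/\sqrt{1+m^2}\big),\qquad c_*=c\sqrt{1+m^2},
\end{equation}
is again a solution. A curved front $\Phi(y,z-c_*t)$ is a travelling wave that is assembled from such pieces. Its interface is a graph $z=h(y)$, such as a V, a pyramid or a cone, and $\Phi$ resembles one of the waves \eqref{eq:tilt} everywhere except near a \emph{ridge}. The ridge is the tip of the V or the cone, or the union of the edges of the pyramid. We write $\rho(y)$ for a function that measures the distance to it.

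\begin{theorem}[see \S\ref{sec:main}]\label{thm:intro}
Let $\Phi$ be a spectrally stable curved front with any slope $m>0$. There are constants $\delta,C,\gamma,\kappa>0$ so that every solution to \eqref{eq:rd} with $u(0)=\Phi+v_0$ and $\|v_0\|_\infty\le\delta$ is global and satisfies
\begin{equation}\label{eq:intro}
\sup_{y,z}|u(y,z,t)-\Phi(y,z-c_*t)|\le C\sup_{\rho(y)\ge\kappa t,\ z\in\R}|v_0(y,z)|+Ce^{-\gamma t}\|v_0\|_\infty,\qquad t\ge0.
\end{equation}
\end{theorem}

The front is hence Lyapunov stable against perturbations that have no localisation at all. It is asymptotically stable against those that tend to zero as $\rho\to\infty$, and no decay is needed along the edges of a pyramid. This answers a question of de Rijk and van Winden \cite{dRvW}. They list the nonlinear stability of curved fronts that are not almost planar as an open problem for general systems, for localised as well as nonlocalised perturbations. As usual for systems, spectral stability is a hypothesis. In Theorem \ref{thm:fhn} we verify it, along with the existence of the front, for an activator-inhibitor system.

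\paragraph{Comparison principles}
For scalar bistable equations, V-shaped and conical fronts were constructed by Ninomiya and Taniguchi \cite{NT} and by Hamel, Monneau and Roquejoffre \cite{HMR}, and pyramidal fronts by Taniguchi \cite{T07}. Their stability is studied in \cite{NT,RRM,T09}. Parts of this theory extend to monotone systems \cite{Wang,YS}. These works allow any slope, but they rest on sub- and supersolutions, which general systems do not admit.

\paragraph{Planar and almost planar fronts}
Without a comparison principle, Kapitula \cite{Kap} proved that planar fronts are stable against localised perturbations when $D=I$. Bounded perturbations and general $D$ were treated in \cite{dRvW} by means of a viscous Hamilton--Jacobi equation and the Cole--Hopf transform, building on \cite{dR}. Haragus and Scheel \cite{HS} studied corners in the plane in the limit of small slopes. All these results view the solution as a small modulation of a single planar wave. A front with slope $m\sim1$ is not of this form: its profile near the ridge is far from planar, and the normal of a cone turns through a continuum of directions.

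\paragraph{Local phase tracking}
Our starting point is the approach of van den Bosch and Hupkes \cite{BH} to planar waves that are forced by noise. Following \cite{Kap}, they describe the solution by a $y$-dependent phase and an exponentially damped remainder. The disturbances that enter the phase are then controlled in a running supremum as they spread along the interface. We use this idea on the faces of the curved front and write
\begin{equation}\label{eq:decomp}
u(y,z+c_*t,t)=\Phi\big(y,z+\theta(y,t)\big)+w(y,z,t).
\end{equation}
In \cite{BH} the phase is fixed by one projection, which leads to a mixed term of size $\|w\|\|\theta\|$ that limits the timescales. Such a term would be fatal here, since $\theta$ does not decay. We therefore use a different projection at each point $y$, adapted to the tangent plane at $y$ and to the value $\theta(y,t)$ itself. The projections are mode filters in the sense of \cite{Sch}. The outcome is a scalar equation of the schematic form
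\begin{equation}\label{eq:schem}
\partial_t\theta=b\cdot\nabla\theta+d_\perp Q:\nabla^2\theta+\cO\big(|\nabla\theta|^2+\rho^{-1}|\nabla\theta|+|\nabla^3\theta|\big),
\end{equation}
in which $Q$ is positive definite and the drift carries disturbances towards the ridge.

\paragraph{Supremum bounds}
With $\varrho\sim\min\{t,\rho\}$, diffusion gives $|\nabla\theta|\sim\varrho^{-1/2}$. The quadratic term in \eqref{eq:schem} is then of size $\varrho^{-1}$, which just fails to be integrable along characteristics. However, this term is much smaller at a point where $\theta$ is close to its supremum, and the other errors are integrable. The phase thus satisfies an approximate maximum principle, although $u$ does not. We deduce that the influence of the ridge halves each time we move a fixed distance away from it. This exponential rate allows us to close the estimate near the ridge in a weighted space in the spirit of Sattinger \cite{Sat}.

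\paragraph{Outlook}
We only consider fronts whose faces transport disturbances towards the ridge, as is the case for the scalar fronts above. The exterior corners and steps in \cite{HS} are not covered. It would also be interesting to add noise as in \cite{BH}, and to verify spectral stability far from the monotone regime.

\paragraph{Organisation}
The assumptions and results are stated in \S\ref{sec:main}. We construct the local phase in \S\ref{sec:phase}, bound it in \S\ref{sec:sup}, and prove stability in \S\ref{sec:stab}. Appendix \ref{app:prelim} contains the linear theory for tilted planar waves and Appendix \ref{app:ex} treats the FitzHugh--Nagumo system.

\section{Main results}\label{sec:main}
From now on we use the co-moving frame, in which \eqref{eq:rd} reads
\begin{equation}\label{eq:co}
\partial_tu=D\Delta u+c_*\partial_zu+f(u).
\end{equation}
Solutions are continuous in time with values in the space $C_{\rm ub}$ of bounded uniformly continuous functions, and they exist for as long as they stay bounded. We write $\|\cdot\|$ for the supremum norm, $\jap y=1+|y|$, and $\tx=(\ty,\tilde z)$ for a second spatial variable.

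\subsection{Assumptions}
The first two conditions are the standard ones for a planar front or pulse; compare \cite{dRvW}.
\begin{itemize}
\item[(Hf)] The function $f:\R^n\to\R^n$ is smooth and $D$ is diagonal with positive entries.
\item[(HTw)] There is a solution to $D\phi''+c\phi'+f(\phi)=0$, with $c>0$, that has limits $\phi_\pm$ at $\pm\infty$. The operators
\[
L(k)=D(\partial_z^2-k^2)+c\partial_z+f'(\phi),\qquad k\in\R,
\]
on $L^2(\R;\mathbb C^n)$ have their spectrum in $\{\Re\lambda<0\}$, apart from an isolated and algebraically simple eigenvalue $0$ of $L(0)$ with eigenfunction $\phi'$. Its continuation satisfies $\lambda_0(k)=-d_\perp k^2+\cO(k^4)$ with $d_\perp>0$.
\end{itemize}
The next condition says what we mean by a curved front. Recall $\phi_m$ and $c_*$ from \eqref{eq:tilt}.
\begin{itemize}
\item[(HCf)] For some $m>0$, equation \eqref{eq:co} has a bounded stationary solution $\Phi$. There are a constant $K\ge2$, a $1$-Lipschitz function $\rho:\R^{d-1}\to[1,\infty)$, and Borel functions $h:\R^{d-1}\to\R$ and $p:\R^{d-1}\to\R^{d-1}$ with $|p|=m$, so that for all $y,\ty,z$ we have
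\begin{gather}
|\Phi(y,z)-\phi_m(z-h(y))|\le K/\rho(y),\label{eq:profile}\\
|p(\ty)-p(y)|\le \frac{K\jap{\ty-y}}{\rho(y)},\qquad |h(\ty)-h(y)-p(y)\cdot(\ty-y)|\le \frac{K\jap{\ty-y}^2}{\rho(y)}.\label{eq:flat}
\end{gather}
In addition, whenever $\rho(y)\ge K$ and $s\ge0$, we have
\begin{equation}\label{eq:rays}
p(y+sp(y))=p(y),\qquad \rho(y+sp(y))\ge\rho(y)+s/K.
\end{equation}
\end{itemize}
No smallness is assumed near the ridge, where $\rho$ is bounded. The geometric conditions \eqref{eq:flat}--\eqref{eq:rays} hold for the usual shapes.

\begin{example}[pyramids]\label{ex:pyr}
Pick $N\ge2$ distinct vectors $p_j$ with $|p_j|=m$. Put $h(y)=\max_jp_j\cdot y$, let $p(y)=p_j$ for a maximising index $j$, and set
\[
\rho(y)=1+\frac1{2m}\min_{i\ne j}(p_j-p_i)\cdot y.
\]
If $|\ty-y|<\rho(y)-1$, then $\ty$ has the same maximiser and the left-hand sides in \eqref{eq:flat} vanish. Otherwise $\jap{\ty-y}\ge\rho(y)$, and \eqref{eq:flat} holds since $p$ is bounded and $h$ is Lipschitz. Condition \eqref{eq:rays} follows from $(p_j-p_i)\cdot p_j>0$. For $d=2$ this is the V-shape $h(y)=m|y|$.
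\end{example}

\begin{example}[cones]
Take $\rho(y)=\jap y$, $p(y)=my/|y|$ for $y\neq0$, and $h(y)=m|y|-k_0\log\jap y$ with any $k_0\in\R$. Then \eqref{eq:rays} is clear, while \eqref{eq:flat} follows from Taylor's theorem for $|\ty-y|\le|y|/2$ and from the Lipschitz bound on $h$ otherwise.
\end{example}

For $\eta>0$, let $X_\eta$ consist of the functions $v$ with $e^{\eta\rho}v\in C_{\rm ub}(\R^d)$, with norm $\|v\|_\eta=\|e^{\eta\rho}v\|$. The linearisation
\[
\cL=D\Delta+c_*\partial_z+f'(\Phi)
\]
generates an analytic semigroup on $X_\eta$. Indeed, mollifying $\rho$ gives an equivalent norm, and conjugation with the smooth weight only adds terms of lower order. The translational modes do not decay along the faces, so they do not belong to $X_\eta$.
\begin{itemize}
\item[(HSp)] For some $\eta>0$, the spectrum of $\cL$ on $X_\eta$ lies in $\{\Re\lambda<0\}$.
\end{itemize}

\subsection{Stability of curved fronts}
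The following result contains Theorem \ref{thm:intro}.

\begin{theorem}[see \S\ref{sec:stab}]\label{thm:main}
Suppose that \textnormal{(Hf)}, \textnormal{(HTw)}, \textnormal{(HCf)} and \textnormal{(HSp)} hold. There are $\delta,C,\gamma,\kappa>0$ so that for any $v_0\in C_{\rm ub}(\R^d;\R^n)$ with $\epsilon=\|v_0\|\le\delta$, the solution to \eqref{eq:co} with $u(0)=\Phi+v_0$ is global and satisfies
\begin{equation}\label{eq:main}
\|u(t)-\Phi\|\le C\sup_{\rho(y)\ge\kappa t,\ z\in\R}|v_0(y,z)|+C\epsilon e^{-\gamma t},\qquad t\ge0.
\end{equation}
Moreover, there is a phase $\theta(y,t)$ with $|\theta|\le C\epsilon$ for which
\begin{equation}\label{eq:main2}
|u(y,z,t)-\Phi(y,z+\theta(y,t))|+\sup_{|e|\le1}|\theta(y+e,t)-\theta(y,t)|\le \frac{C\epsilon}{\sqrt{1+\min\{t,\rho(y)\}}}.
\end{equation}
\end{theorem}

Condition (HSp) can be checked by ruling out eigenfunctions. We call $(\Psi,\rho_\infty)$ a \emph{ridge limit} if it is the locally uniform limit of $(\Phi(\cdot+x_j),\rho(\cdot+y_j))$ along points $x_j=(y_j,z_j)$ with $\sup_j\rho(y_j)<\infty$. Such limit operators are a standard tool in Fredholm theory \cite{RRS}.

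\begin{proposition}[see \S\ref{sec:stab}]\label{prop:crit}
Suppose that \textnormal{(Hf)}, \textnormal{(HTw)} and \textnormal{(HCf)} hold. Assume that for each ridge limit, each $\eta>0$ and each $\lambda$ with $\Re\lambda\ge0$, the only solution to
\[
D\Delta v+c_*\partial_zv+f'(\Psi)v=\lambda v,\qquad \|e^{\eta\rho_\infty}v\|<\infty,
\]
is $v=0$. Then \textnormal{(HSp)} holds.
\end{proposition}

\begin{remark}
Consider a V-shaped front in the plane or a conical front, with $\Phi\to\phi_\pm$ locally uniformly in $y$ as $z\to\pm\infty$. The ridge limits are then the translates of $\Phi$ and the constants $\phi_\pm$. The constants carry no bounded eigenfunctions with $\Re\lambda\ge0$, because the eigenvalues of $f'(\phi_\pm)-k^2D$ lie in the essential spectrum of $L(k)$. It hence suffices that $\cL$ itself has no eigenfunction with $\Re\lambda\ge0$ that decays exponentially in $y$. This is sharp up to the imaginary axis, since an eigenvalue with $\Re\lambda>0$ causes nonlinear instability \cite[Thm.~5.1.3]{Henry}.
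\end{remark}

Our last result involves no spectral assumptions. It concerns the FitzHugh--Nagumo system
\begin{equation}\label{eq:fhn}
\partial_tu_1=\Delta u_1+u_1(1-u_1)(u_1-a)-\mu u_2,\qquad \partial_tu_2=d_2\Delta u_2+u_1-\omega u_2,
\end{equation}
which is neither cooperative nor competitive for $\mu>0$.

\begin{theorem}[see Appendix \ref{app:ex}]\label{thm:fhn}
Fix $0<a<\frac12$, $d_2,\omega>0$ and $d\ge2$, together with any slope $m>0$ and any pyramid from Example \ref{ex:pyr}. For all sufficiently small $|\mu|$, the system \eqref{eq:fhn} has a front with this shape that satisfies \textnormal{(HTw)}, \textnormal{(HCf)} and \textnormal{(HSp)}. In particular, Theorem \ref{thm:main} applies to it.
\end{theorem}

\section{Local phase tracking}\label{sec:phase}
In this section and the next we assume (Hf), (HTw) and (HCf) only. Let $u$ solve \eqref{eq:co} on $[0,T]$, and suppose that $v=u-\Phi$ satisfies $\|v(t)\|\le\delta_1$ there, with $\delta_1$ small. We introduce the running suprema
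\[
A(r)=\sup\{|v(y,z,t)|:\rho(y)\ge r,\ z\in\R,\ 0\le t\le T\},\qquad r\ge0.
\]
We fix $r$ and write $A=A(r)$. The constants in $\lesssim$ and $\cO(\cdot)$ never depend on $u$, $T$ or $r$.

Choose smooth cut-offs $\chi_r(y)\in[0,1]$ that vanish for $\rho\le r$ and equal one for $\rho\ge r+1$, with derivatives bounded uniformly in $r$. The function $\bar u=\Phi+\chi_rv$ satisfies $|\bar u-\Phi|\le A$ everywhere. Since $\chi_r\Delta v=\Delta(\chi_rv)-2\nabla\cdot(v\nabla\chi_r)+v\Delta\chi_r$, it solves
\begin{equation}\label{eq:cut}
\partial_t\bar u=D\Delta\bar u+c_*\partial_z\bar u+f(\bar u)+g_0+\nabla\cdot g_1,
\end{equation}
where $g_0$ and $g_1$ are $\cO(A)$ and supported in $\{r\le\rho\le r+1\}$.

The distance to the initial time and to the cut-off is measured by
\[
\varrho(y,t)=1+\min\{t,(\rho(y)-r)_+\}\le2\rho(y).
\]
Writing $\ell=1+|y-\ty|+|t-\ttt|$, the Lipschitz property of $\varrho$ gives
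\begin{equation}\label{eq:temp}
\frac{\varrho(y,t)}{\varrho(\ty,\ttt)}\le\min\Big\{\ell,\ 1+\frac{\ell^2}{\varrho(y,t)}\Big\}.
\end{equation}
For a bounded function $F\ge0$ we define the maximal function
\[
F^*(y,t)=\sup\{\ell^{-3}F(\ty,\ttt):\ty\in\R^{d-1},\ 0\le\ttt\le t\}.
\]
Note that $(F^*)^*=F^*$, and that $(\varrho^{-\alpha})^*=\varrho^{-\alpha}$ for $0\le\alpha\le3$.

In \S\ref{sec:phase:prelim} we construct a phase $\theta(y,t)$ and a family of convolution kernels $\Lambda_p$. With $\Phi_a(y,z)=\Phi(y,z+a)$ and the difference operator $\nabla_e\theta(y)=\theta(y+e)-\theta(y)$, we then set
\begin{gather*}
J(y,t)=\sup_{|e|\le1}|\nabla_e\theta(y,t)|,\qquad W(y,t)=\sup_z|\bar u(y,z,t)-\Phi_{\theta(y,t)}(y,z)|,\\
M=(J+W)^*,\qquad E=M^2+M\varrho^{-1}+A\varrho^{-3}.
\end{gather*}
The two results of this section state that $\theta$ solves a scalar equation and that the remainder is slaved to it. The essential feature is that $E$ contains the differences of $\theta$, but not $\theta$ itself.

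\begin{proposition}\label{prop:eq}
For all $y$ and $0\le t\le T$ we have $|\partial_t\theta(y,t)-(\Lambda_{p(y)}*\theta)(y,t)|\lesssim E(y,t)$.
\end{proposition}

\begin{proposition}\label{prop:slave}
For all $y$ and $0\le t\le T$ we have $M(y,t)\lesssim J^*(y,t)+E^*(y,t)$.
\end{proposition}

\subsection{Preliminaries}\label{sec:phase:prelim}
For any bounded potential $P(x)$, the kernel of the semigroup generated by $D\Delta+c_*\partial_z+P$ obeys the standard Gaussian bounds
\begin{equation}\label{eq:gauss}
|G_t(x,\tx)|+\sqrt t\,|\nabla_{\tx}G_t(x,\tx)|\le Ce^{Ct}t^{-d/2}e^{-|x-\tx|^2/(Ct)}.
\end{equation}
For $|p|=m$ and an affine function $\zeta(x)=z-p\cdot y+\zeta_0$, we write
\[
\cL_\zeta=D\Delta+c_*\partial_z+f'(\phi_m(\zeta)),\qquad b=\frac{c_*p}{1+m^2},\qquad Q_p=(I+p\otimes p)^{-1}.
\]
Let $\Gamma_t$ be the Gaussian probability density on $\R^{d-1}$ with mean $-bt$ and covariance $2d_\perp tQ_p$.

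\begin{lemma}[see Appendix \ref{app:prelim}]\label{lem:lin}
There are Schwartz functions $\pi_p:\R^{d-1}\times\R\to\R^n$ and measures $\Lambda_p$ on $\R^{d-1}$ of total mass zero, each the sum of a Schwartz function and minus the Dirac mass at $0$. The Schwartz functions are Lipschitz in $p$ in every seminorm. Upon writing
\[
\Pi_\zeta V(y)=\int_{\R^d}\pi_p(y-\ty,\zeta(\tx))\cdot V(\tx)\dd\tx,
\]
the following statements hold uniformly in $p$ and $\zeta_0$.
\begin{enumerate}[\rm(i)]
\item We have $\Pi_\zeta[\phi_m'(\zeta)]=1$, and $\Pi_\zeta\cL_\zeta V=\Lambda_p*\Pi_\zeta V$ for bounded $V$.
\item The kernel $\cK_t$ of the semigroup generated by $\Lambda_p*$ has the same mass and mean as $\Gamma_t$. For $l\ge0$, $j\in\{0,1,2\}$ and $|e_i|\le1$ we have
\begin{align}
\int\jap{\xi+bt}^l\,|\nabla_{e_1}\cdots\nabla_{e_j}\cK_t|(\mathrm d\xi)&\lesssim\jap t^{(l-j)/2},&&t\ge0,\label{eq:K}\\
\int\jap{\xi+bt}^l\,|\cK_t-\Gamma_t|(\mathrm d\xi)&\lesssim t^{(l-1)/2},&&t\ge1.\label{eq:KG}
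\end{align}
\item The kernels $G_t$ of $e^{t\cL_\zeta}$ and $G_t^\perp$ of $(I-\phi_m'(\zeta)\Pi_\zeta)e^{t\cL_\zeta}$ satisfy, for all $x$ and $t\ge1$,
\[
\int|G_t|\dd\tx\lesssim1,\qquad \int_{|\ty-y-bt|\ge t^{3/4}}|G_t|\dd\tx+\int|G_t^\perp|\dd\tx\lesssim t^{-1/2}.
\]
\end{enumerate}
\end{lemma}

The tangent plane of $\Phi_a$ at $y$ is described by
\[
\zeta_{y,a}(\tx)=\tilde z+a-h(y)-p(y)\cdot(\ty-y).
\]
We denote the associated operators by $\cL_{y,a}$ and $\Pi_{y,a}$. By elliptic regularity, all derivatives of $\Phi$ are bounded. The difference $\Phi_a-\phi_m(\zeta_{y,a})$ solves a linear elliptic system with bounded coefficients, so \eqref{eq:profile}--\eqref{eq:flat} and interior estimates yield
\begin{equation}\label{eq:tangent}
|\Phi_a-\phi_m(\zeta_{y,a})|(\tx)+|\partial_z\Phi_a-\phi_m'(\zeta_{y,a})|(\tx)\lesssim\jap{\ty-y}^2/\rho(y).
\end{equation}
Consider the function
\[
F(y,t,a)=\Pi_{y,a}[\bar u(t)-\Phi_a](y),
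\]
which is $C^1$ in $(t,a)$ by \eqref{eq:cut}. Lemma \ref{lem:lin}(i) and \eqref{eq:tangent} show that
\begin{equation}\label{eq:Fa}
\partial_aF=-1+\cO\Big(\rho(y)^{-1}+\sup_{\tx}\jap{\ty-y}^{-4}|\bar u(\tx,t)-\Phi_a(\tx)|\Big).
\end{equation}
We can hence fix $R_0$, $a_0$ and $\delta_1$ so that $\partial_aF\le-\frac12$ for $\rho(y)\ge R_0$ and $|a|\le a_0$, and so that $F(y,t,\cdot)$ has exactly one zero in $[-a_0,a_0]$. We define $\theta(y,t)$ to be this zero, and put $\theta(y,t)=0$ for $\rho(y)<R_0$. The phase is Borel measurable and $C^1$ in $t$; no continuity in $y$ will be needed. For some $C_0>0$ we have
\begin{equation}\label{eq:C0}
|\theta(y,t)|\le C_0\|\chi_rv(t)\|\le C_0A,\qquad M+E\lesssim A.
\end{equation}
Summing unit differences along a segment gives
\begin{equation}\label{eq:chain}
|\theta(\ty,t)-\theta(y,t)|\lesssim\jap{\ty-y}^4J^*(y,t).
\end{equation}
In particular, $|\Lambda_p*\theta|\lesssim J^*$ and $|(\Lambda_p-\Lambda_{p'})*\theta|\lesssim|p-p'|J^*$.

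\subsection{Proofs of Propositions \ref{prop:eq} and \ref{prop:slave}}
Fix $(y,t)$ with $\rho(y)\ge R_0$, and write $a=\theta(y,t)$ and $V=\bar u-\Phi_a$. Functions without arguments, such as $M$ and $\varrho$, are evaluated at $(y,t)$. Since $\Phi_a$ is an exact solution, \eqref{eq:cut} and \eqref{eq:tangent} give
\begin{equation}\label{eq:V}
\partial_tV=\cL_{y,a}V+g_2+g_0+\nabla\cdot g_1,\qquad |g_2|\lesssim|V|^2+|V|\jap{\ty-y}^2\varrho^{-1}.
\end{equation}
On the support of $g_0$ and $g_1$ we have $\jap{\ty-y}\gtrsim\varrho$, and therefore
\begin{equation}\label{eq:g}
|g_0|+|g_1|\lesssim A\varrho^{-3}\jap{\ty-y}^3.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
If $\rho(y)<R_0$, then $\partial_t\theta=0$ and $|\Lambda_{p(y)}*\theta|\lesssim A\lesssim E$. Otherwise we use the notation above, noting that $|V(\tx,t)|\lesssim M\jap{\ty-y}^4$ by \eqref{eq:chain}. We claim that
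\begin{equation}\label{eq:claim}
|\theta(y',t)-a-\Pi_{y,a}V(y',t)|\lesssim(M^2+M\varrho^{-1})\jap{y'-y}^8,\qquad y'\in\R^{d-1}.
\end{equation}
If $\rho(y')<R_0$, this holds because the left-hand side is $\cO(M\jap{y'-y}^4)$ and $\jap{y'-y}\gtrsim\varrho$.

For $\rho(y')\ge R_0$, we put $a'=\theta(y',t)$, so that $\Pi_{y',a'}[\bar u-\Phi_{a'}](y')=0$. We have
\[
|a'-a|\lesssim M\jap{y'-y}^4,\qquad|\bar u-\Phi_{a'}|(\tx)\lesssim M\jap{y'-y}^4\jap{\ty-y'}^4.
\]
By \eqref{eq:flat}, we also have $\zeta_{y',a'}-\zeta_{y,a}=a'-a+\cO(\jap{y'-y}^2\jap{\ty-y'}\varrho^{-1})$. The kernels of $\Pi_{y',a'}$ and $\Pi_{y,a}$ at $y'$ thus differ in $L^1(\mathrm d\tilde z)$ by at most
\[
C_j\big(|a'-a|+\jap{y'-y}^2\varrho^{-1}\big)\jap{\ty-y'}^{-j}
\]
for every $j$. It follows that $\Pi_{y,a}[\bar u-\Phi_{a'}](y')$ is bounded by the right-hand side of \eqref{eq:claim}. Finally, \eqref{eq:tangent} gives
\[
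\Phi_{a'}-\Phi_a=(a'-a)\phi_m'(\zeta_{y,a})+\cO\big(|a'-a|^2+|a'-a|\jap{\ty-y}^2\varrho^{-1}\big).
\]
Applying $\Pi_{y,a}$ and using Lemma \ref{lem:lin}(i) proves the claim.

We now apply $\Pi_{y,a}$ to \eqref{eq:V}. By \eqref{eq:g}, \eqref{eq:claim} and the fact that $\Lambda_{p(y)}$ annihilates constants,
\[
\partial_tF(y,t,a)=(\Lambda_{p(y)}*\Pi_{y,a}V)(y)+\cO(E)=(\Lambda_{p(y)}*\theta)(y)+\cO(E).
\]
The result follows from $\partial_t\theta=-\partial_tF/\partial_aF$, since $\partial_aF=-1+\cO(M+\varrho^{-1})$ by \eqref{eq:Fa} and $|\Lambda_{p(y)}*\theta|\lesssim M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slave}]
Fix $\tau\ge1$ so that $\int|G_\tau^\perp|\dd\tx\le\frac14$, and write $Z=J^*+E^*$. If $t<\tau$ or $\rho(y)<R_0$, then $\varrho$ is bounded and $W\lesssim A\lesssim Z$.

In all other cases we use \eqref{eq:V} on $[t-\tau,t]$. Proposition \ref{prop:eq} gives $|\partial_t\theta(y,\ttt)|\lesssim Z(y,t)$ on this interval. Together with \eqref{eq:chain}, this shows that
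\[
|V(\tx,\ttt)|\le W(\ty,\ttt)+CZ\jap{\ty-y}^4\lesssim(M+E^*)\jap{\ty-y}^4.
\]
As $E^*\lesssim1$, we find $|g_0|+|g_1|+|g_2|\lesssim E^*\jap{\ty-y}^8$. By the definition of the phase we have $\Pi_{y,a}V(y,t)=0$, so $V(y,z,t)$ is unchanged when we apply $I-\phi_m'(\zeta_{y,a})\Pi_{y,a}$. Duhamel's formula and \eqref{eq:gauss} hence yield
\begin{equation}\label{eq:onestep}
W(y,t)\le\sup_z\int|G_\tau^\perp(x,\tx)|\,W(\ty,t-\tau)\dd\tx+CZ(y,t).
\end{equation}

The kernel $G_\tau^\perp$ has bounded moments in $\ty-y$. We can thus pick $L\ge1$ so that
\[
\int|G_\tau^\perp|\,\big(1+(|y-\ty|+\tau)/L\big)^3\dd\tx\le\tfrac12.
\]
Fix $(y_0,t_0)$, and let $X$ be the supremum of $W(y,t)\big(1+(|y-y_0|+|t-t_0|)/L\big)^{-3}$ over all $y$ and $t\le t_0$. It is finite, and the bounds above imply $X\le\frac12X+CL^3Z(y_0,t_0)$. We conclude that $W^*(y_0,t_0)\le X\lesssim Z(y_0,t_0)$.
\end{proof}

\section{Supremum bounds in the far field}\label{sec:sup}
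We remain in the setting of \S\ref{sec:phase} and write $\epsilon=\|v(0)\|$. Our aim is to show that the perturbation far from the ridge is controlled by its initial size, regardless of what happens at the ridge.

\begin{proposition}\label{prop:far}
There are constants $\delta_1,R_1,C_1>0$, independent of $u$ and $T$, so that
\begin{equation}\label{eq:far}
A(r+R_1)\le C_1\epsilon+\tfrac12A(r),\qquad r\ge0.
\end{equation}
\end{proposition}

Both steps of the proof use Proposition \ref{prop:eq} with a frozen slope. Fix $(y,t)$ with $\varrho=\varrho(y,t)\ge2K$, so that $\rho(y)\ge K$, and put $p=p(y)$. For $0\le\sigma\le\varrho/2$ we have
\begin{equation}\label{eq:duh}
\theta(t)=\cK_\sigma*\theta(t-\sigma)+\int_0^\sigma\cK_s*\cR(t-s)\dd s,\qquad |\cR|\lesssim E+|p(\cdot)-p|M.
\end{equation}
The point $y+sb$ lies on the ray in \eqref{eq:rays}. It thus has the same slope $p$, and $\varrho(y+sb,t-s)\ge\varrho/2$. Writing $\ty=y+sb+\xi$, we obtain from \eqref{eq:flat} and \eqref{eq:temp} that
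\begin{equation}\label{eq:along}
|p(\ty)-p|\lesssim\frac{\jap\xi}{\varrho},\qquad\frac{\varrho}{\varrho(\ty,t-s)}\lesssim1+\frac{\jap\xi^2}{\varrho}.
\end{equation}
According to \eqref{eq:K}, each factor $\jap\xi$ costs $\jap s^{1/2}\lesssim\varrho^{1/2}$ in \eqref{eq:duh}. Powers of the last expression in \eqref{eq:along} therefore only affect the constants.

\subsection{Estimates for the differences of the phase}
\begin{lemma}\label{lem:grad}
If $\delta_1$ is sufficiently small, then for all $(y,t)$ and $|e|,|e'|\le1$ we have
\begin{equation}\label{eq:grad}
M\lesssim A\varrho^{-1/2},\qquad E\lesssim A\varrho^{-1},\qquad|\nabla_e\nabla_{e'}\theta|+|\partial_t\nabla_e\theta|\lesssim\Xi:=A\varrho^{-31/32}.
\end{equation}
\end{lemma}
\begin{proof}
For $T'\le T$, let $\cN=\cN(T')$ be the supremum of $\varrho^{1/2}M$ over all $y$ and $t\le T'$. This quantity is finite and continuous in $T'$, because $\varrho\le1+t$, the derivative $\partial_t\theta$ is bounded and $u$ is continuous in $C_{\rm ub}$. Moreover, $\cN(0)\lesssim A$.

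Pick $0<\kappa\le1/(2K)$. For $\varrho\ge1/\kappa$ we use \eqref{eq:duh} with $\sigma=\kappa\varrho$. By \eqref{eq:along},
\[
|\cR(\ty,t-s)|\lesssim\big(\cN^2\varrho^{-1}+\cN\varrho^{-3/2}\jap\xi+A\varrho^{-3}\big)\big(1+\jap\xi^2/\varrho\big)^3.
\]
For $j\in\{1,2\}$, the bounds \eqref{eq:K} and \eqref{eq:C0} now give
\begin{equation}\label{eq:diffs}
|\nabla_{e_1}\cdots\nabla_{e_j}\theta(y,t)|\lesssim A(\kappa\varrho)^{-j/2}+\int_0^{\kappa\varrho}\jap s^{-j/2}\big(\cN^2\varrho^{-1}+\cN\varrho^{-3/2}\jap s^{1/2}+A\varrho^{-3}\big)\dd s,
\end{equation}
with a constant that does not depend on $\kappa$. Taking $j=1$, we find
\[
\varrho^{1/2}J\lesssim\kappa^{-1/2}A+\cN^2+\kappa\cN.
\]
This is also true for $\varrho<1/\kappa$ by \eqref{eq:C0}, so $J^*$ satisfies the same bound. In addition, we have $E^*\le\cN^2\varrho^{-1}+\cN\varrho^{-3/2}+A\varrho^{-3}$. Using Proposition \ref{prop:slave} for $\varrho\ge1/\kappa$ and \eqref{eq:C0} otherwise, we arrive at
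\[
\cN\le C\big(\kappa^{-1/2}A+\cN^2+\kappa\cN\big).
\]
We fix $\kappa$ with $C\kappa\le\frac12$. For small $A$, continuity in $T'$ then implies $\cN(T)\lesssim A$, which proves the first two bounds in \eqref{eq:grad}.

For $j=2$, the estimate \eqref{eq:diffs} gives $|\nabla_e\nabla_{e'}\theta|\lesssim A\varrho^{-1}\log(1+\varrho)\lesssim\Xi$. This is again trivial for $\varrho<1/\kappa$. Finally, Proposition \ref{prop:eq} and \eqref{eq:flat} yield
\[
\partial_t\nabla_e\theta(y,t)=(\Lambda_{p(y)}*\nabla_e\theta)(y,t)+\cO(A\varrho^{-1}).
\]
The convolution is $\cO(\Xi)$ by the bound on second differences and \eqref{eq:temp}, since $\Lambda_{p(y)}$ has mass zero.
\end{proof}

\subsection{An approximate maximum principle}
We write $\beta=1/32$ and introduce the barrier
\[
B(y,t)=K_BA\big[B_0(y)-(1+t)^{-\beta}\big],\qquad B_0(y)=\big(1+(\rho(y)-r)_+\big)^{-\beta},\qquad K_B=C_0(1+R)^\beta.
\]

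\begin{lemma}\label{lem:max}
There is a constant $R$ so that for every $T_1\ge R$ and all $T_1\le t\le T$ we have
\[
|\theta(y,t)|\le\Theta_1+B(y,t),\qquad\Theta_1:=K_BAT_1^{-\beta}+\sup_{\ttt\le\min\{2T_1,T\}}\|\theta(\ttt)\|.
\]
\end{lemma}
\begin{proof}
The constants below do not depend on $R$ or $T_1$. We may assume that $A>0$, and we only bound $\theta$ from above, as the argument for $-\theta$ is the same. Let $\Theta$ be the supremum of $\theta-B$ over $\R^{d-1}\times[T_1,T]$, and suppose that $\Theta>\Theta_1$. We have $\theta-B\le\Theta_1$ for $t\le2T_1$, and by \eqref{eq:C0} also for $\rho(y)-r\le R$. We can therefore pick a point with
\begin{equation}\label{eq:nearmax}
t>2T_1,\qquad\rho(y)-r>R,\qquad(\theta-B)(y,t)>\Theta-A(1+T)^{-2}.
\end{equation}
Below, $\varrho\ge R$ and $\Xi$ are evaluated at this point. We put $\sigma=\varrho^{1/8}$ and note that $t-\sigma\ge T_1$.

\emph{Step 1: the phase is flat at $(y,t)$.} For $|e|\le1$ we have $|\nabla_eB(y,t)|\lesssim A\varrho^{-1}$, so \eqref{eq:nearmax} gives the one-sided bounds $\nabla_{\pm e}\theta(y,t)\le C\Xi$. The sum of these two differences is a second difference, which is $\cO(\Xi)$ by Lemma \ref{lem:grad}. Hence $J(y,t)\lesssim\Xi$. Moving to $(\ty,\ttt)$ in unit steps and using \eqref{eq:grad} and \eqref{eq:temp}, we obtain $J(\ty,\ttt)\lesssim\Xi\ell^2$. Proposition \ref{prop:slave} now yields $M(y,t)\lesssim\Xi$, and thus $M(\ty,\ttt)\lesssim\Xi\ell^3$ for all $\ttt\le t$.

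In \eqref{eq:duh} we have $\ell\lesssim\sigma+\jap\xi$. It follows from \eqref{eq:K}, \eqref{eq:temp} and \eqref{eq:along} that
\begin{equation}\label{eq:step1}
\Big|\int_0^\sigma(\cK_s*\cR)(y,t-s)\dd s\Big|\lesssim\sigma\big(\Xi^2\sigma^6+\Xi\sigma^4\varrho^{-1}+A\sigma^3\varrho^{-3}\big)\lesssim\sigma A\varrho^{-1-\beta}.
\end{equation}

\emph{Step 2: passing to a positive kernel.} Let $\bar\theta$ be the convolution of $\theta$ with a smooth even probability density supported in the unit ball. Both $\bar\theta-\theta$ and $\nabla^2\bar\theta$ are integrals of the second differences $\theta(\cdot+e)+\theta(\cdot-e)-2\theta$, so they obey the last bound in \eqref{eq:grad}. By Taylor's theorem and \eqref{eq:along}, the function $\xi\mapsto\theta(y+\sigma b+\xi,t-\sigma)$ differs from an affine function by $\cO\big(\Xi\jap\xi^2(1+\jap\xi^2/\varrho)\big)$. Since $\cK_\sigma-\Gamma_\sigma$ annihilates affine functions, \eqref{eq:KG} gives
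\begin{equation}\label{eq:step2}
|((\cK_\sigma-\Gamma_\sigma)*\theta)(y,t-\sigma)|\lesssim\Xi\sigma^{1/2}=\sigma A\varrho^{-1-\beta}.
\end{equation}

\emph{Step 3: the barrier.} Write $\hat\rho=1+\rho(y)-r\ge\varrho$. By \eqref{eq:rays}, there is a constant $c_1>0$ for which
\[
B_0(y+\sigma b+\xi)\le B_0(y)-2c_1\sigma\hat\rho^{-1-\beta}+C|\xi|\hat\rho^{-1-\beta}+C|\xi|^2\hat\rho^{-2},
\]
where the last term accounts for $|\xi|\ge\hat\rho/2$. Averaging over the Gaussian replaces $|\xi|$ by $\cO(\sigma^{1/2})$. For large $R$ we hence have $(\Gamma_\sigma*B_0)(y)\le B_0(y)-c_1\sigma\hat\rho^{-1-\beta}$. Furthermore,
\[
(1+t-\sigma)^{-\beta}\ge(1+t)^{-\beta}+\beta\sigma(1+t)^{-1-\beta}.
\]
As $\varrho=\min\{\hat\rho,1+t\}$, we conclude with $c_2=\min\{c_1,\beta\}$ that
\begin{equation}\label{eq:step3}
(\Gamma_\sigma*B)(y,t-\sigma)\le B(y,t)-c_2K_B\sigma A\varrho^{-1-\beta}.
\end{equation}

We insert \eqref{eq:step1}--\eqref{eq:step3} into \eqref{eq:duh}, using $\theta\le\Theta+B$ at time $t-\sigma$ and $\Gamma_\sigma\ge0$. This gives
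\[
(\theta-B)(y,t)\le\Theta-(c_2K_B-C)\sigma A\varrho^{-1-\beta}.
\]
For large $R$ we have $c_2K_B-C\ge1$. Since $\varrho\le1+T$, this contradicts \eqref{eq:nearmax}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Fix $R$ as in Lemma \ref{lem:max} and take $T_1=R_1\ge R$. Gr\"onwall's inequality gives $\|v(t)\|\le Ce^{CR_1}\epsilon$ for $t\le2R_1$, and by \eqref{eq:C0} the phase obeys a bound of the same form. For $t\ge R_1$ and $\rho(y)\ge r+R_1$ we have $\bar u=u$ and $\varrho\ge R_1$. Lemmas \ref{lem:grad} and \ref{lem:max} then give
\[
|v|\lesssim|\theta|+W\lesssim e^{CR_1}\epsilon+\big(K_BR_1^{-\beta}+R_1^{-1/2}\big)A.
\]
It remains to choose $R_1$ large.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}
In order to combine Proposition \ref{prop:far} with (HSp), we need the latter for a weight that is weaker than the rate $R_1^{-1}\log2$ provided by \eqref{eq:far}.

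\begin{proposition}\label{prop:small}
Suppose that \textnormal{(Hf)}, \textnormal{(HTw)}, \textnormal{(HCf)} and \textnormal{(HSp)} hold. For every sufficiently small $\eta>0$ there are $C,\gamma_0>0$ so that
\begin{equation}\label{eq:semi}
\|e^{t\cL}g\|_\eta\le Ce^{-\gamma_0t}\|g\|_\eta,\qquad\|e^{t\cL}\nabla\cdot g\|_\eta\le C(1+t^{-1/2})e^{-\gamma_0t}\|g\|_\eta.
\end{equation}
\end{proposition}

\subsection{Estimates in weighted spaces}
\begin{lemma}\label{lem:contr}
Suppose that \textnormal{(Hf)}, \textnormal{(HTw)} and \textnormal{(HCf)} hold. For every sufficiently small $\eta>0$ there are $\tau,R>0$ so that
\[
e^{\eta\rho(y)}|(e^{\tau\cL}g)(y,z)|\le\tfrac12\|g\|_\eta\qquad\text{whenever }\rho(y)\ge R.
\]
\end{lemma}
\begin{proof}
Let $\|g\|_\eta=1$, $\eta\le1$ and $\rho(y)\ge K$, and take $\tau=L/\eta$ with $L\ge1$. Duhamel's formula, \eqref{eq:gauss} and \eqref{eq:tangent} show that $e^{\tau\cL}g$ and $e^{\tau\cL_{y,0}}g$ differ at $(y,z)$ by at most $C_\tau e^{-\eta\rho(y)}/\rho(y)$. It thus suffices to prove that
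\[
\int|G_\tau(x,\tx)|\,e^{\eta(\rho(y)-\rho(\ty))}\dd\tx\le\tfrac14.
\]
By \eqref{eq:gauss}, there is a constant $L_0$ so that the region $|\ty-y|\ge L_0\tau$ contributes $\cO(e^{-\tau})$. In the region $|\ty-y-b\tau|\le\tau^{3/4}$, condition \eqref{eq:rays} gives $\rho(\ty)\ge\rho(y)+c_3\tau$ for some $c_3>0$ and all large $\tau$. By Lemma \ref{lem:lin}(iii), this region contributes $\cO(e^{-c_3L})$ and the remaining region contributes $\cO(e^{L_0L}\tau^{-1/2})$. We first choose $L$ large and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\eta_1$ be the weight in (HSp). The semigroup is analytic, so it decays exponentially on $X_{\eta_1}$. Pick $\eta\le\eta_1$ as in Lemma \ref{lem:contr} and split $P=e^{\tau\cL}$ into $P_1=\chi_RP$ and $P_2=(1-\chi_R)P$. Then $P_1$ has norm at most $\frac12$ on $X_\eta$, while $P_2$ is bounded from $X_\eta$ into $X_{\eta_1}\subset X_\eta$. The identity
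\[
P^j=P_1^j+\sum_{i=0}^{j-1}P^{j-1-i}P_2P_1^i
\]
shows that $P^j\to0$ in the operator norm on $X_\eta$. This gives the first bound in \eqref{eq:semi}, and the second follows using \eqref{eq:gauss} for $t\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Take $\eta$ as in Lemma \ref{lem:contr}, and suppose that (HSp) fails for this weight. A point $\lambda$ of the spectrum with maximal real part then has $\Re\lambda\ge0$ and is an approximate eigenvalue. We thus find $g_j$ with $\|g_j\|_\eta=1$ and $(\cL-\lambda)g_j\to0$, which implies $e^{\tau\cL}g_j-e^{\tau\lambda}g_j\to0$. Lemma \ref{lem:contr} gives $e^{\eta\rho}|g_j|\le\frac12+o(1)$ for $\rho\ge R$. Hence there are points $x_j$ with $\rho(y_j)<R$ and $|g_j(x_j)|\ge\frac34e^{-\eta R}$. By interior elliptic estimates, a subsequence of $g_j(\cdot+x_j)$ converges to a nonzero eigenfunction for a ridge limit, bounded by $e^{-\eta\rho_\infty}$. This is a contradiction.
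\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\eta$ as in Proposition \ref{prop:small}, with $e^{\eta R_1}<2$. Suppose that $\|v(t)\|\le\delta_2$ on $[0,T]$, where $\delta_2\le\delta_1$ is small. Iterating \eqref{eq:far} gives
\begin{equation}\label{eq:iter}
A(jR_1)\le2C_1\epsilon+2^{-j}A(0),\qquad j\ge0.
\end{equation}
For $r=jR_1$, the part $v_{\rm in}=(1-\chi_r)v$ is supported in $\{\rho\le r+1\}$. It solves
\[
\partial_tv_{\rm in}=\cL v_{\rm in}+\cO(\delta_2)v_{\rm in}+g_0+\nabla\cdot g_1,
\]
with new terms $g_0,g_1=\cO(A(r))$ that are supported in $\{r\le\rho\le r+1\}$. For small $\delta_2$, the bounds \eqref{eq:semi} yield $\sup_{t\le T}\|v_{\rm in}(t)\|_\eta\le Ce^{\eta r}(\epsilon+A(r))$, with $C$ independent of $r$. Combining this with $|\chi_rv|\le A(r)$ and \eqref{eq:iter}, we find
\[
A(0)\le Ce^{\eta jR_1}\epsilon+C\big(\tfrac12e^{\eta R_1}\big)^jA(0).
\]
Fixing $j$ large gives $A(0)\le C_2\epsilon$, with $C_2$ independent of $T$. If $C_2\epsilon<\delta_2$ and $\epsilon<\delta_2$, a continuity argument shows that the solution is global and that
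\begin{equation}\label{eq:lyap}
\|u(t)-\Phi\|\le C_2\|u(0)-\Phi\|,\qquad t\ge0.
\end{equation}
The bound \eqref{eq:main2} now follows from \eqref{eq:C0} and Lemma \ref{lem:grad} with $r=0$, for which $\bar u=u$.

To obtain \eqref{eq:main}, let $u_r$ be the solution with $u_r(0)=\Phi+\chi_rv_0$. By \eqref{eq:lyap}, it stays within distance $C_2\sup_{\rho\ge r}|v_0|$ of $\Phi$. The difference $u-u_r$ solves a linear equation with the operator $\cL+\cO(\epsilon)$, and initially $\|u-u_r\|_\eta\le e^{\eta(r+1)}\epsilon$. For small $\epsilon$, Gr\"onwall's inequality and \eqref{eq:semi} hence give
\[
\|u(t)-u_r(t)\|\le\|u(t)-u_r(t)\|_\eta\le C\epsilon e^{\eta r-\gamma_0t/2}.
\]
For a given $t$ we take $r=\kappa t$ with $\kappa=\gamma_0/(4\eta)$. This proves \eqref{eq:main} with $\gamma=\gamma_0/4$.\qed

\appendix
\section{Preliminary estimates}\label{app:prelim}
In this appendix we prove Lemma \ref{lem:lin}. We use the coordinates $(y,\zeta)$ and take the Fourier transform in $y$, with dual variable $\xi$. Writing $\varkappa=p\cdot\xi/(1+m^2)$ and $k^2=\xi\cdot Q_p\xi$, the operator $\cL_\zeta$ becomes
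\[
\hat\cL(\xi)=D\big[(1+m^2)(\partial_\zeta-i\varkappa)^2-k^2\big]+c_*(\partial_\zeta-i\varkappa)+f'(\phi_m)+ib\cdot\xi.
\]
After conjugating with $e^{i\varkappa\zeta}$ and rescaling $\zeta$, this is $L(k)+ib\cdot\xi$.

For small $k$, the real eigenfunctions of $L(k)$ and its adjoint for $\lambda_0(k)$ are smooth functions of $k^2$ with values in the Schwartz space. To see this, apply analytic perturbation theory after conjugating with a weight $\cosh(\eta\zeta)$ for small $\eta$, and use the differential equation to control the derivatives. For $|\xi|\le3\xi_0$, with $\xi_0$ small, we thus obtain a simple eigenvalue
\[
\lambda(\xi)=ib\cdot\xi+\lambda_0(k)=ib\cdot\xi-d_\perp\xi\cdot Q_p\xi+\cO(|\xi|^4)
\]
of $\hat\cL(\xi)$ with $\Re\lambda\le-c_4|\xi|^2$ for some $c_4>0$. Its eigenfunction $q(\xi,\zeta)$ and adjoint eigenfunction $\psi(\xi,\zeta)$ are smooth in $(p,\xi)$ and Schwartz in $\zeta$. They satisfy $q(0)=\phi_m'$ and $\jap{\psi,q}_{L^2}=1$, and they turn into their complex conjugates under $\xi\mapsto-\xi$.

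\paragraph{The filter}
Pick smooth radial cut-offs $0\le\hat\chi,\hat\chi_1\le1$. We require that $\hat\chi=1$ for $|\xi|\le\xi_0$, that $\hat\chi_1=1$ on the support of $\hat\chi$, and that $\hat\chi_1$ is supported in $|\xi|<3\xi_0$. We define $\pi_p$ and $\Lambda_p$ through their Fourier transforms
\[
\hat\pi_p(\xi,\zeta)=\hat\chi(\xi)\overline{\psi(\xi,\zeta)},\qquad\hat\Lambda_p=\hat\chi_1\lambda-(1-\hat\chi_1).
\]
Both are real and depend smoothly on $p$. Statement (i) follows from $\jap{\psi(0),\phi_m'}_{L^2}=1$ and $\hat\chi\lambda=\hat\chi\hat\Lambda_p$.

\paragraph{The scalar semigroup}
The measure $\cK_t$ is the sum of $e^{-t}$ times the Dirac mass and a function with the compactly supported transform $e^{t\hat\Lambda_p}-e^{-t}$. The symbol $\hat\Lambda_p-ib\cdot\xi$ vanishes to second order at $0$, and on $|\xi|\le3\xi_0$ its real part is at most $-c_5|\xi|^2$ for some $c_5>0$. For $t\ge1$ and $|\xi|\le3\xi_0$ we hence have
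\begin{equation}\label{eq:symb}
\big|\partial_\xi^\alpha e^{t(\hat\Lambda_p-ib\cdot\xi)}\big|\lesssim t^{|\alpha|/2}e^{-c_5t|\xi|^2/2}.
\end{equation}
Integration by parts now bounds the smooth part of $\cK_t$ at a point $y$ by
\begin{equation}\label{eq:pw}
C_jt^{-(d-1)/2}\jap{(y+bt)/\sqrt t}^{-j}
\end{equation}
for every $j$. An additional smooth factor in the symbol that vanishes at $\xi=0$ gains $t^{-1/2}$. This proves \eqref{eq:K}, the case $t\le1$ being immediate. The exponents in the symbols of $\cK_t$ and $\Gamma_t$ agree up to $\cO(t|\xi|^3)$. The two kernels thus have the same mass and mean, and the difference of their centred symbols obeys \eqref{eq:symb} with an extra factor $t^{-1/2}$ and possibly a smaller $c_5$. The contributions from $|\xi|\ge3\xi_0$ are exponentially small, so \eqref{eq:KG} follows.

\paragraph{The full semigroup}
We split $G_t=G_t^{\rm c}+G_t^{\rm r}$, where
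\[
G_t^{\rm c}(x,\tx)=(2\pi)^{1-d}\int\hat\chi(\xi)e^{i\xi\cdot(y-\ty)+t\lambda(\xi)}q(\xi,\zeta)\psi(\xi,\tilde\zeta)^*\dd\xi.
\]
As above, $|G_t^{\rm c}|$ is bounded by \eqref{eq:pw} at $y-\ty$, multiplied by $\jap\zeta^{-j}\jap{\tilde\zeta}^{-j}$. The kernel of $\phi_m'\Pi_\zeta e^{t\cL_\zeta}$ is given by the same formula with $q(0,\zeta)$ in place of $q(\xi,\zeta)$. It therefore differs from $G_t^{\rm c}$ by $\cO(t^{-1/2})$ in $L^1(\mathrm d\tx)$. Statement (iii) follows once we show that $\int|G_t^{\rm r}|\dd\tx\lesssim t^{-1/2}$.

The operator with kernel $G^{\rm r}_t$ has the symbol $e^{t\hat\cL(\xi)}(1-\hat\chi\,q\otimes\psi)$, which decays exponentially on $L^2(\R)$, uniformly in $\xi$. For large $\xi$ this is an energy estimate. For bounded $\xi$ it follows from (HTw), analyticity of the semigroups and compactness, as $1-\hat\chi$ vanishes near $0$. By Plancherel's theorem, the operator has norm $\cO(e^{-c_6t})$ on $L^2(\R^d)$ for some $c_6>0$.

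We now factor out $e^{\cL_\zeta}$, which maps $L^2$ into $L^\infty$, to obtain $\|G_t^{\rm r}(x,\cdot)\|_{L^2}\lesssim e^{-c_6t}$. The ball $|\tx-x|\le L_0t$ hence contributes $\cO(t^{d/2}e^{-c_6t})$ to the integral of $|G_t^{\rm r}|$. For large $L_0$, the integral of $|G_t|$ outside this ball is $\cO(e^{-t})$ by \eqref{eq:gauss}. The integral of $|G_t^{\rm c}|$ there is $\cO(t^{-1})$, since one of $|y-\ty+bt|$, $|\zeta|$ and $|\tilde\zeta|$ exceeds $t$.\qed

\section{Explicit examples}\label{app:ex}
Here we prove Theorem \ref{thm:fhn}. Let $h$ and $\rho$ be as in Example \ref{ex:pyr}, and write $f_0(u)=u(1-u)(u-a)$. The scalar equation $\partial_tu=\Delta u+f_0(u)$ has the decreasing wave $\phi(z)=(1+e^{z/\sqrt2})^{-1}$ with speed $c=\sqrt2(\frac12-a)$. It satisfies (HTw), by Sturm--Liouville theory and the identity $L(k)=L(0)-k^2$.

\subsection{The scalar front}
The existence of scalar pyramidal fronts is known. We repeat the construction of \cite{NT,T07} with an explicit smoothing of the pyramid, because we need an exponential rate.

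\begin{lemma}\label{lem:scalar}
The equation $\Delta U+c_*\partial_zU+f_0(U)=0$ has a solution with $|U-\phi_m(z-h(y))|\lesssim e^{-\eta_1\rho(y)}$ for some $\eta_1>0$. This solution satisfies \textnormal{(HSp)}.
\end{lemma}
\begin{proof}
\emph{Existence.} For small $\alpha>0$ we put
\[
h_\alpha=\alpha^{-1}\log\textstyle\sum_je^{\alpha p_j\cdot y},\qquad S=m^2-|\nabla h_\alpha|^2,\qquad\nu=\sqrt{1+|\nabla h_\alpha|^2},\qquad\zeta=(z-h_\alpha)/\nu.
\]
Consider the probability weights $w_j=e^{\alpha(p_j\cdot y-h_\alpha)}$ on the vectors $p_j$. Their mean is $\nabla h_\alpha$ and their variance is $S$, which is comparable to $1-\max_jw_j$. The derivatives of $h_\alpha$ of order $l\ge2$ are $\alpha^{l-1}$ times cumulants, and are thus $\cO(\alpha^{l-1}S)$. In addition, $h_\alpha-h=-\alpha^{-1}\log\max_jw_j$ is comparable to $S/\alpha$. It follows that
\[
|\nabla\zeta|^2=1+\cO(\alpha S\jap\zeta^2),\qquad\Delta\zeta=\cO(\alpha S\jap\zeta),\qquad\Delta S=\cO(\alpha S),\qquad c_*/\nu-c\gtrsim S.
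\]
For $U^+=\phi(\zeta)+\epsilon S$ we therefore have
\[
\Delta U^++c_*\partial_zU^++f_0(U^+)=(c_*/\nu-c)\phi'(\zeta)+f_0(\phi+\epsilon S)-f_0(\phi)+\cO(\alpha S).
\]
For large $|\zeta|$ the difference of the $f_0$-terms is at most a negative multiple of $\epsilon S$. For bounded $\zeta$ it is $\cO(\epsilon S)$, while the first term is at most a negative multiple of $S$. Choosing first $\epsilon$ and then $\alpha$ small makes $U^+$ a supersolution.

The function $U^-=\phi(\zeta_0)$ with $\zeta_0=(z-h)/\sqrt{1+m^2}$ is a maximum of planar waves, and hence a subsolution. We have $\zeta-\zeta_0\le S\big(C(\zeta_0)_+-(C\alpha)^{-1}\big)$. Thus either $\zeta\le\zeta_0$, or $\zeta_0\gtrsim1/\alpha$ and
\[
\phi(\zeta_0)-\phi(\zeta)\lesssim S\zeta_0e^{-\zeta_0/\sqrt2}.
\]
In both cases $U^-\le U^+$ for small $\alpha$. Monotone iteration starting from $U^-$ produces a solution with $U^-\le U\le\min\{U^+,1\}$ and $\partial_zU\le0$. Finally, $U^+-U^-\lesssim S/\alpha$, which decays exponentially in $\rho$.

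\emph{Spectral stability.} For small $\epsilon$ and large $Z$, we have $f_0'(U)\le-\gamma_1<0$ outside the strip $|z-h(y)|\le Z$, and $U$ drops by at least $\frac12$ across this strip. Harnack's inequality then gives $-\partial_zU\ge q_0>0$ on the strip. Let $(\Psi,\rho_\infty)$, $\lambda$ and $v$ be as in Proposition \ref{prop:crit}. By Kato's inequality, $|v|$ is a subsolution for $\Delta+c_*\partial_z+f_0'(\Psi)$. If the strip escapes to infinity in the limit, then $f_0'(\Psi)\le-\gamma_1$ everywhere and $v=0$.

Otherwise there is a limiting strip. Put $q=-\partial_z\Psi$ and let $k_*$ be the supremum of $|v|/q$ over this strip. The supersolution $F=k_*q-|v|$ is nonnegative on the strip, and hence everywhere by the maximum principle. This gives $v=0$ if $k_*=0$.

If $k_*>0$, then $F\ge k_*q_0/2$ at all points of the strip where $\rho_\infty$ is large. By moving along one of the directions $p_j$, we find a ball of fixed radius that consists of such points within a bounded distance of any point of the strip. Since $(\Delta+c_*\partial_z-C)F\le0$, we have $F\ge e^{-C}e^{\Delta+c_*\partial_z}F$. Thus $F$ has a positive lower bound on the strip, which contradicts the definition of $k_*$. Proposition \ref{prop:crit} now yields (HSp).
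\end{proof}

\subsection{Proof of Theorem \ref{thm:fhn}}
\paragraph{The uncoupled system}
For $\mu=0$, the system \eqref{eq:fhn} has the planar wave and the front
\[
\phi^0=\big(\phi,(\omega-d_2\partial_z^2-c\partial_z)^{-1}\phi\big),\qquad\Phi^0=\big(U,(\omega-d_2\Delta-c_*\partial_z)^{-1}U\big).
\]
If $p(y)=p_j$, then Lemma \ref{lem:scalar} and Example \ref{ex:pyr} give
\[
|U(\tx)-\phi_m(\tilde z-p_j\cdot\ty)|\lesssim e^{-\eta_1\rho(y)+\eta_1|\ty-y|}.
\]
The resolvent kernel decays exponentially. After decreasing $\eta_1$, we conclude that $\Phi^0-\phi^0_m(z-p_j\cdot y)$ is $\cO(e^{-\eta_1\rho})$ where $p(y)=p_j$, and by interior estimates so is its gradient. The linearisations about $\phi^0$ and $\Phi^0$ are triangular, and their second diagonal entries are strictly stable, also in weakly weighted spaces. Hence (HTw) holds with $d_\perp=1$. By Proposition \ref{prop:small}, (HSp) holds for some weight $\eta\le\eta_1$, which we now fix.

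\paragraph{Persistence}
Since the zero eigenvalue is simple, the implicit function theorem gives planar waves $(\phi^\mu,c^\mu)$ that differ from $(\phi^0,c)$ by $\cO(\mu)$ in $C_b^2\times\R$. These still satisfy (HTw). Indeed, the critical eigenvalue is analytic in $k^2$, continuous in $\mu$, and zero at $k=0$. The rest of the spectrum stays in the left half-plane by upper semicontinuity for bounded $k$, and by an energy estimate for large $k$.

We keep the slope $m$ fixed and put $c_*^\mu=c^\mu\sqrt{1+m^2}$. Let $\chi^j(y)$ be equal to $\chi_2(y)$ where $p(y)=p_j$ and zero elsewhere, and define
\[
\Phi_{\rm app}=\Phi^0+\sum_j\chi^j(y)\,(\phi_m^\mu-\phi_m^0)(z-p_j\cdot y).
\]
Its residual in the stationary equation is $\cO(\mu)$ for $\rho\le4$. Where $\rho>3$ and $p(y)=p_j$, we have $\Phi_{\rm app}=\phi_m^\mu+e$ with $e=\Phi^0-\phi_m^0$. Writing $f^\mu$ for the nonlinearity in \eqref{eq:fhn}, the residual there equals
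\[
(c_*^\mu-c_*)\partial_ze+\big[f^\mu(\phi_m^\mu+e)-f^\mu(\phi_m^\mu)\big]-\big[f^0(\phi_m^0+e)-f^0(\phi_m^0)\big]=\cO(\mu e^{-\eta_1\rho}).
\]
The residual is thus $\cO(\mu)$ in $X_\eta$. The linearisation about $\Phi_{\rm app}$ differs from the invertible operator at $\mu=0$ by a first-order operator with coefficients of size $\cO(\mu)$. The contraction principle in the domain of that operator gives a solution $\Phi^\mu=\Phi_{\rm app}+\cO(\mu e^{-\eta\rho})$, which satisfies (HCf). Its linearisation is a small relatively bounded perturbation of a sectorial operator with spectrum in $\{\Re\lambda<0\}$, so (HSp) holds as well.\qed

\end{document}
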